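# Boundary Rings and Vanishing Cycles of N=2 Coset Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the intersection geometry of the Cardy boundary states in all N=2 coset models based on hermitian symmetric spaces G/H with G simply laced. At every level these states span a unimodular lattice with an upper triangular basis. At level one we prove that this lattice is the Milnor lattice of the Landau–Ginzburg superpotential, with its Seifert form. In a distinguished basis both forms equal $(1-E_1)\cdots(1-E_r)$, where the $E_i$ are the simple root generators in a minuscule representation. This extends the known result for Grassmannians to the series SO(2r)/U(r) and to the E₆ and E₇ models. We also derive the soliton polytopes of these theories, with exactly one soliton for each root.

## 1. Introduction

The A-type branes of an N=2 theory can often be described in two ways. In rational conformal field theory they are Cardy states, and the open string Witten index defines an integral form on them. In Landau–Ginzburg (LG) theory they are Lefschetz thimbles, and the index is the Seifert form of the singularity [4]. The two lattices should agree whenever both descriptions exist. This is the case for the Kazama–Suzuki models [2] on hermitian symmetric spaces G/H, with G simply laced and at level one [3].

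Lerche and Walcher [1] made the comparison for Grassmannians. They expressed the index through U(n) fusion and extracted an upper triangular basis. They matched it with the vanishing cycles through a theorem of Gusein-Zade and Varchenko [6], which had been conjectured by Zuber [5]. Both steps are special to type A: the first uses Young tableaux, and the second uses that the superpotential is a power sum. Later work compared Grassmannian boundary states with solitons [9], computed the twisted K-groups of hermitian symmetric cosets [10], and constructed B-type branes and defects for SU(3)/U(2) [11]. To our knowledge, the agreement of the two forms has remained open for the series SO(2r)/U(r) and for E₆ and E₇.

Our purpose is to prove it for all these models by one argument. We show that both forms are given by a Stokes matrix of the same $\mathfrak g$-valued differential equation. The Stokes data of this equation were related to Steinberg's cross-section by Guest and Ho, who also discussed their relation to soliton polytopes [12]. Its rigidity and its arithmetic analogue are studied in [13]. The idea of comparing Euler forms with Stokes matrices goes back to Cecotti–Vafa [8] and Dubrovin; see also [14] for minuscule spaces. What we add is the identification of this Stokes matrix with the Cardy index and with the Seifert form, both over the integers, and its evaluation in closed form.

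Section 2 treats the boundary states at arbitrary level, and Section 3 the vanishing cycles. Two technical proofs are given in the appendices.

### 1.1 The minimal models

For $W=x^{g+1}$ the basic boundary states have intersection matrix $1-N$, where $N$ is the nilpotent $g\times g$ shift matrix [1]. In terms of the generators $E_i=E_{i,i+1}$ of $sl(g)$,
$$1-N=(1-E_{g-1})\cdots(1-E_1).$$
The perturbed potential $x^{g+1}-x$ has $g$ vacua, and any two are joined by one soliton. The solitons therefore give a product over all positive roots. For $g=3$ the two descriptions are related by
$$(1+E_1)(1+E_2)=(1+E_2)\,(1+[E_1,E_2])\,(1+E_1).$$
These formulae refer only to a Lie algebra and a representation, and in this form they generalize.

### 1.2 N=2 coset models

Let $G$ be a simple, simply connected, simply laced complex group of rank $r$ and Coxeter number $g$. Let $\mathfrak t$ be a Cartan subalgebra, $P\supset Q$ the weight and root lattices, and $\rho$ the Weyl vector. Fix a minuscule weight $\varpi$, with representation $\Xi$. Let $H$ be the Levi subgroup centralizing $\varpi$; it includes the U(1) factor. We write $G/H$ for the compact hermitian symmetric space. Its complex dimension is $d=2(\rho,\varpi)$. At level $k$ we put $h=k+g$.

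At level one the chiral ring is $H^*(G/H,\mathbb C)$. It is the Jacobian ring of a quasi-homogeneous polynomial $W(x_1,\dots,x_n)$ of degree $h=g+1$ without quadratic terms [3]:

| $G/H$ | $g$ | $\dim\Xi$ | degrees of the fields |
|---|---|---|---|
| Gr$(n,n+m)$, $n\le m$ | $n+m$ | $\binom{n+m}{n}$ | $1,2,\dots,n$ |
| SO(2r)/SO(2r−2)×U(1) | $2r-2$ | $2r$ | $1,\ r-1$ |
| SO(2r)/U(r) | $2r-2$ | $2^{r-1}$ | odd numbers $\le r-1$ |
| E₆/SO(10)×U(1) | 12 | 27 | 1, 4 |
| E₇/E₆×U(1) | 18 | 56 | 1, 5, 9 |

The Milnor lattice is $H_n(\mathbb C^n,\operatorname{Re}(W/z)\ll0;\mathbb Z)$. The Seifert form of $\gamma$ and $\gamma'$ is the intersection number of $\gamma$, transported to $e^{i\pi}z$, with $\gamma'$ [21]. We fix its sign so that a thimble pairs with itself to 1.

Let $\Gamma_k$ be the lattice spanned by the Cardy states, modulo combinations that have zero index with every state. The representation $\Xi$ has a standard basis $v_\mu$ in which $E_iv_\mu=v_{\mu+\alpha_i}$ if $\mu+\alpha_i$ is a weight, and $E_iv_\mu=0$ otherwise.

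**Theorem 1.** *For every $k$, the lattice $\Gamma_k$ is generated by the Cardy states with trivial $G$-label. It has a basis in which the index is upper triangular with unit diagonal, and is given by (2.10).*

**Theorem 2.** *Let $k=1$.*

*(a) $\Gamma_1$ with the index is isometric to the Milnor lattice of $W$ with the Seifert form.*

*(b) For any numbering of the simple roots there is a distinguished basis, labelled by the weights of $\Xi$, in which both forms have the matrix*
$$\mathcal I=(1-E_1)(1-E_2)\cdots(1-E_r).\tag{1.1}$$

*(c) The isometry takes Ramond–Ramond charges to periods, in the sense of (3.3).*

*(d) The critical points of $W-x_1$ are nondegenerate and labelled by the weights of $\Xi$. When the phase of $z$ crosses a wall, the thimbles jump by $\prod(1\pm E_\alpha)$, where $\alpha$ runs over the roots whose central charge has that phase.*

Part (d) is the soliton polytope proposed by Lerche and Warner [7].

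## 2. Boundary states and their intersection index

### 2.1 The index as an Euler form

Let $R_G=\mathbb Z[P]^{W_G}$ and $R_H=\mathbb Z[P]^{W_H}$ be the representation rings, with irreducible characters $\mathrm{ch}_\Lambda$ and $\mathrm{ch}^H_\lambda$. Both are graded by $P/Q$. A bar denotes the involution $e^\lambda\mapsto e^{-\lambda}$. Holomorphic induction is the map $R_H\to R_G$ given by
$$\operatorname{Ind}f=\sum_{w\in W_G/W_H}w\Big(f\Big/\prod_{(\alpha,\varpi)=1}(1-e^{-\alpha})\Big).$$
The $d$ roots in the product add up to $g\varpi$, so
$$\overline{\operatorname{Ind}f}=\operatorname{Ind}\big((-1)^de^{-g\varpi}\bar f\big).\tag{2.1}$$

A Cardy state with trivial fermion label is a pair $a=(\Lambda,\lambda)$. Here $\Lambda$ is integrable at level $k$, and $\lambda\in\Lambda+Q$ is integrable for the semisimple part of $H$ at shifted level $h$. We leave the U(1) charge unreduced. At a field identification fixed point, which can occur only for $k>1$, the label $a$ stands for the sum of its resolved components.

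The index counts open string chiral primaries with signs [1, §2; 3]:
$$\mathcal I(a,b)=\sum_cN_{\bar ab}^{\,c}\,\iota(c),\qquad \iota(\Lambda,\lambda)=\sum_{w\in W_G\ltimes hQ}\operatorname{sgn}(w)\,\delta_{\lambda+\rho,\,w(\Lambda+\rho)}.\tag{2.2}$$
The $N$ are products of fusion coefficients of $G$ and $H$. The translations implement the U(1) periodicity and the identifications in the denominator. Formula (2.2) is our only input on the open string spectrum.

Let $\mathrm{Ver}_k$ be the fusion ring of $G$, and let $\epsilon_k:R_G\to\mathrm{Ver}_k\to\mathbb Z$ take the coefficient of the vacuum. The Weyl and Kac–Walton formulae give
$$\iota(\Lambda,\lambda)=\epsilon_k\big(\overline{\mathrm{ch}}_\Lambda\operatorname{Ind}\mathrm{ch}^H_\lambda\big).$$
This expression vanishes on the fusion ideal of $G$. It also vanishes on the fusion ideal of $H$, because $\iota$ is alternating under the affine Weyl group of $H$. We may thus replace fusion products by tensor products, and find
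$$\mathcal I(a,b)=\epsilon_k\operatorname{Ind}(\bar f_af_b),\qquad f_{(\Lambda,\lambda)}=\overline{\mathrm{ch}}_\Lambda\,\mathrm{ch}^H_\lambda.\tag{2.3}$$
The bar reverses this form, so conventions that differ by transposition give isometric lattices.

### 2.2 Stokes matrices with entries in the representation ring

Let $e=\sum e_i$ be the principal nilpotent and $f_\theta$ a lowest root vector. Put $X_t=e+tf_\theta$ and $X=X_1$. Let $1=m_1\le\dots\le m_r=g-1$ be the exponents. Let $F_j:\mathfrak g\to\mathfrak g$, of degree $m_j$, be the gradients of basic invariant polynomials $C_j$, with $F_1=\mathrm{id}$.

By Kostant [15], the centralizer of a regular element $Y$ is abelian with basis $F_j(Y)$, and $X$ is regular semisimple. Call its centralizer $\mathfrak a$. The element $c=\exp(2\pi i\rho/g)$ multiplies $F_j(X)$ by $\omega^{m_j}$, where $\omega=e^{2\pi i/g}$. So $c$ normalizes $\mathfrak a$ and fixes no vector in it. In particular $\mathfrak a\perp\mathfrak t$.

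Let $*$ be the anti-involution of $\mathfrak g$ that permutes the Chevalley generators $e_i$, and likewise the $f_i$, by the diagram symmetry $-w_0$. It acts on $\mathfrak t$ as $w_0$. Twisting by $-*$ dualizes every representation, which has two consequences.

- Invariant polynomials are $*$-invariant. Hence $f_\theta^*=f_\theta$ and $F_j(X_t)^*=F_j(X_t)$.
- $\Xi$ carries a nondegenerate bilinear form $\eta$ for which $*$ is the adjoint. It is symmetric, since $\eta(v_-,e^dv_-)\neq0$ for the lowest $\mathfrak t$-weight vector $v_-$.

Since $*$ fixes $\mathfrak a$ pointwise, we can choose an $\eta$-orthonormal basis $v_\mu$ of $\mathfrak a$-weight vectors, and a Chevalley basis with $E_\alpha^*=E_{-\alpha}$. The $E_\alpha$ then have entries $0,\pm1$, and $*$ is transposition. As $c^*=c^{-1}$, the element $c$ lies in the Tits group and is a signed permutation matrix. We write $u_\alpha(s)=\exp(sE_\alpha)$, which is $1+sE_\alpha$ on $\Xi$.

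Now take $\xi\in\mathfrak t$ such that $\operatorname{ad}\xi$ has no nonzero integer eigenvalue, and consider
$$z\partial_z\psi=(X/z+\xi)\,\psi.\tag{2.4}$$
We use the following standard facts [16], on the universal cover of $\mathbb C^*$. For generic $\phi$ there is a unique $G$-valued solution $Y_\phi\sim(1+O(z))e^{-X/z}$ on a sector centred at $\phi$ of opening slightly more than $\pi$. There is no formal monodromy, because $\xi\perp\mathfrak a$. When $\phi$ decreases through $\phi_0$, the solution $Y_\phi$ is multiplied on the right by a product of $u_\alpha$'s with $\arg\alpha(X)=\phi_0$.

Fix $\phi$, and call a root positive if $\arg\alpha(X)\in(\phi-\pi,\phi)$. Then
$$Y_{\phi-\pi}=Y_\phi S,\qquad Y_{\phi-2\pi}=Y_{\phi-\pi}S',\qquad S\in U_+,\quad S'\in U_-,$$
where $U_\pm$ are the corresponding maximal unipotent subgroups.

The operation $\Theta\psi(z)=c\,\psi(\omega z)$ preserves (2.4). By uniqueness,
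$$\Theta Y_\phi=Y_{\phi-2\pi/g}\,c=Y_\phi\,\sigma,\qquad \sigma=Kc,$$
where $K$ collects the jumps in $(\phi-2\pi/g,\phi)$. Iterating $g$ times gives
$$SS'=\sigma^gc^{-g}.\tag{2.5}$$
At infinity there is a unique solution $\Psi(z)z^\xi$ with $\Psi=1+O(1/z)$. Writing $Y_\phi=\Psi z^\xi C$ and applying $\Theta$, we find
$$\sigma=C^{-1}M^{-1}C,\qquad M=\exp\big(-2\pi i(\rho+\xi)/g\big).\tag{2.6}$$

The next step is due to Guest and Ho [12]. The element $c$ rotates the $rg$ numbers $\alpha(X)$ by $-2\pi/g$. So exactly $r$ roots contribute to $K$, one from each $c$-orbit, and they are the inversions of $c$. An element of length $r$ without fixed vectors contains every simple reflection once. With a suitable numbering of the simple roots, and Tits lifts $\dot w_i$ of the reflections, we get
$$\sigma=u_{\alpha_1}(s_1)\dot w_1\cdots u_{\alpha_r}(s_r)\dot w_r\,t_0,\qquad t_0\in\exp\mathfrak a,\quad t_0^2=1.\tag{2.7}$$

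This is Steinberg's cross-section. The fundamental characters map it isomorphically onto affine space over every algebraically closed field [17, Thm. 7.9], and hence over $\mathbb Z$. By (2.6), each $s_i$ is therefore an element of $R_G$ evaluated at $M$.

The inversions are linearly independent, so no two of them add up to a root, and their root subgroups commute. All other jumps are conjugates of these by powers of $c$. Hence
$$S=\prod_{\alpha>0}u_\alpha(\pm s_{i(\alpha)}),\tag{2.8}$$
where $i(\alpha)$ labels the $c$-orbit of $\alpha$, and the factors are ordered by decreasing $\arg\alpha(X)$. From now on we regard $\sigma$ and $B=S^{-1}$ as matrices over $R_G$.

They satisfy two identities. Replacing $\xi$ by $\xi'=-\xi^*$ turns $M$ into a conjugate of $M^{-1}$, so it acts on $R_G$ as the bar. If $\psi'$ and $\psi$ solve (2.4) for $\xi'$ and $\xi$, then $\eta(\psi'(e^{i\pi}z),\psi(z))$ is constant. The asymptotics give $Y'_\phi(e^{i\pi}z)^*\,Y_{\phi-\pi}(z)=1$. So in the bases $Y'_\phi$ and $Y_\phi$ this pairing has the matrix $B$.

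The pairing is $\Theta$-invariant. Exchanging its arguments produces the monodromy (2.5), and $c^g=(-1)^d$ on $\Xi$. Therefore
$$\bar\sigma^TB\sigma=B,\qquad \bar B^T=(-1)^dB\sigma^g.\tag{2.9}$$

### 2.3 Properties of the intersection index

In Appendix A we deduce the following from (2.9).

**Proposition A.** *$R_H$ has an $R_G$-basis $f_\mu$, homogeneous for $P/Q$, such that $\operatorname{Ind}(\bar f_\mu f_\nu)=B_{\mu\nu}$. In this basis, multiplication by $e^{-\varpi}$ has the matrix $\sigma$.*

The degree zero part of the ring $R_H\otimes_{R_G}\mathrm{Ver}_k$ thus has a $\mathbb Z$-basis consisting of the products $\mathrm{ch}_\Lambda f_\mu$ of degree zero, with $\Lambda$ integrable. By (2.3),
$$\mathcal I(\mathrm{ch}_\Lambda f_\mu,\ \mathrm{ch}_{\Lambda'}f_\nu)=\epsilon_k\big(\overline{\mathrm{ch}}_\Lambda\,\mathrm{ch}_{\Lambda'}B_{\mu\nu}\big).\tag{2.10}$$
In other words, one inverts (2.8) and replaces each $s_i$ by its fusion matrix. The result is triangular with unit diagonal, because $B\in U_+$.

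In particular the form has no null vectors, so the fusion ideal of $H$ maps to zero. The degree zero part is spanned by the $\mathrm{ch}^H_\lambda$ with $\lambda\in Q$, and by the Kac–Walton relations the integrable $\lambda$ suffice. These are the Cardy states with $\Lambda=0$. Hence the degree zero part is $\Gamma_k$, which proves Theorem 1.

## 3. Soliton polytopes and vanishing cycles

### 3.1 The intersection matrix at level one

At level one there is one integrable weight in each class of $P/Q$, and each has quantum dimension 1. So (2.10) is simply $B$ evaluated at $M=\exp(-2\pi i\rho/h)$. By (2.6), this is the value of $M$ for
$$\xi=-\rho/h.$$

At this point $\sigma^h=\exp(2\pi i\rho)=c^g$. Equation (2.5) becomes $SS'=\sigma^{-1}$, that is,
$$\sigma=S'^{-1}B\in U_-U_+.$$
Consider the diagonal matrix element of $\sigma$ on the highest weight vector of the $i$-th fundamental representation. The last formula shows that it equals 1. In (2.7) only the $i$-th factor can change the weight by $\alpha_i$, so it also equals $\pm s_i$. We conclude that
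$$s_i=\pm1\quad\text{for all }i.\tag{3.1}$$

For $s=\pm1$, a computation in $SL_2$ gives
$$u_{\alpha_i}(s)\dot w_i=u_{-\alpha_i}(\pm1)\,\alpha_i^\vee(\pm1)\,u_{\alpha_i}(\pm1).$$
Also, $u_{\alpha_i}$ commutes with $u_{-\alpha_j}$ for $i\ne j$. We can therefore move all the positive root factors in (2.7) to the right. Uniqueness of the Gauss decomposition yields
$$B=u_{\alpha_1}(\pm1)\cdots u_{\alpha_r}(\pm1).$$
Absorb the signs into the Chevalley generators. The standard basis for the new generators is orthonormal, so it differs from the $v_\mu$ only by signs. This gives (1.1) for one numbering of the simple roots.

To change the numbering, write $B=(1-E_1)B_1$ and put $b=(1+E_1^T)(1-E_1)$. Since $E_1^T$ commutes with $B_1$,
$$b^TB\,b=B_1(1-E_1).\tag{3.2}$$
The Dynkin diagram is a tree, so such cyclic moves and commutations connect all numberings.

### 3.2 Thimbles

Grade $\Xi$ by $\rho+d/2$, and give $t$ degree $g$ and $z$ degree $h$. In Appendix B we prove:

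**Proposition B.** *The superpotential $W$ can be written in variables $x_j$ of degree $m_j$, with $j$ in a subset $J\ni1$ of $\{1,\dots,r\}$, so that the following holds for suitable polynomials $p_v(x,z)$, linear in $v\in\Xi$ and of the same degree as $v$.*

*(i) The map $p\mapsto p(F_j(X_t))\,v_-$ identifies the Jacobian ring of $W-tx_1$ with $\Xi[t]$, and sends $p_v(x,0)$ to $v$.*

*(ii) For a cycle $\gamma$, define $\psi_\gamma\in\Xi$ by $\eta(\psi_\gamma,v)=z^{-n/2}\int_\gamma p_v\,e^{(W-tx_1)/z}dx$. Then*
$$z\partial_t\psi_\gamma=-X_t\psi_\gamma,\qquad (hz\partial_z+gt\partial_t)\psi_\gamma=-\rho\,\psi_\gamma.$$

At $t=1$, after rescaling $z$ by $g/h$, this is (2.4) with $\xi=-\rho/h$. It is the same value of $\xi$ that the boundary states selected. It remains to match the integral structures.

The $F_j(X)$ are commuting semisimple operators. By (i), the critical points $x_\mu$ of $W-x_1$ are therefore nondegenerate and correspond to the weight lines $\mathbb Cv_\mu$. Let $\gamma_{\phi,\mu}$ be the steepest descent thimbles for $\arg z=\phi$, oriented continuously in $\phi$ near $x_\mu$. They form a basis of the Milnor lattice. This basis is distinguished once coinciding critical values are separated by a small perturbation.

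By the saddle point method, $\psi_{\gamma_{\phi,\mu}}\sim e^{-\mu(X)/z}a_\mu$ on a sector of opening more than $\pi$. Here
$$\eta(a_\mu,v)=\mathrm{const}\cdot\frac{p_v(x_\mu,0)}{\sqrt{\operatorname{Hess}W(x_\mu)}},$$
so $a_\mu$ is a multiple of $v_\mu$. A solution is determined by its leading term on such a sector, even if some critical values coincide. Hence $\psi_{\gamma_{\phi,\mu}}=Y_\phi a_\mu$.

To normalize $a_\mu$, compare $\eta(v_-,\cdot)$ with the Grothendieck residue. Both are $\mathbb C[t]$-linear maps $\Xi[t]\to\mathbb C[t]$ that lower the degree by $d$. Both therefore kill every $\mathfrak t$-weight vector except the highest one, so they are proportional. Since the $F_j(X_t)$ are self-adjoint, $\eta$ is proportional to the residue pairing. This says that $\sum a_\mu\otimes a_\mu$ is proportional to $\sum v_\mu\otimes v_\mu$. After a choice of orientations, $a_\mu=v_\mu$ up to one common factor.

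It follows that the thimbles jump exactly as the columns of $Y_\phi$ do. Together with (2.8) and (3.1), this proves Theorem 2(d).

The thimbles $\gamma_{\phi,\mu}$ and $\gamma_{\phi-\pi,\nu}$ lie over rays in opposite generic directions. They meet only if $\mu=\nu$, and then once, transversally, with a sign independent of $\mu$. Since $\gamma_{\phi-\pi}=\gamma_\phi S$, the Seifert matrix is $S^{-1}=B$. This proves (a), and it proves (b) for one numbering.

For the other numberings, order the weights by a generic linear function that is positive on the simple roots and nearly zero on $\alpha_1$. This reordering only exchanges mutually orthogonal cycles, and it makes $\mu+\alpha_1$ and $\mu$ neighbours. On each such pair, the matrix $b$ of (3.2) acts by
$$(v_{\mu+\alpha_1},\,v_\mu)\mapsto(v_{\mu+\alpha_1}+v_\mu,\ -v_{\mu+\alpha_1}).$$
Up to sign this is a braid move, so the new basis is again distinguished.

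For (c), note that by homogeneity $t\to0$ is the limit $z\to\infty$. In this limit $z^{-\xi}\Psi z^\xi\to1$, because the eigenvalues of $\operatorname{ad}\xi$ lie in $(-1,1)$. Up to fixed nonzero factors, the periods at $t=0$ of a cycle with thimble coordinates $v$ are then the $\mathfrak t$-weight components of $Cv$. By (2.6) and Appendix A, an element $f\in R_H$ acts on these components with eigenvalues $f(wM)$, $w\in W_H\backslash W_G$.

Let $\gamma_a$ be the cycle of the Cardy state $a$, and let $o=(0,0)$. For the representatives $p_w$ of a homogeneous basis of the chiral ring, we obtain
$$\int_{\gamma_a}p_w\,e^{W/z}dx=f_a(wM)\int_{\gamma_o}p_w\,e^{W/z}dx.\tag{3.3}$$
The number $f_a(wM)$ is the ratio $S_{ai}/S_{oi}$ of modular matrix elements for the Ramond ground state $i$ labelled by $w$. It is the Ramond–Ramond charge of $a$ in units of that of $o$. This completes the proof of Theorem 2.

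### 3.3 Examples

Formula (1.1) can be read off from the weight diagram. The entry $\mathcal I_{\mu\nu}$ is $(-1)^p$ if $\mu$ is reached from $\nu$, through weights of $\Xi$, by adding $p$ distinct simple roots in decreasing order of their labels. It is zero otherwise.

For Grassmannians, $\Xi=\Lambda^n\mathbb C^g$. The numbering of Section 1.1 gives
$$\mathcal I=\Lambda^n(1-N)=\sum_{p=0}^n(-1)^pa_p,$$
where $a_p$ is multiplication by the $p$-th elementary symmetric class in $H^*(\mathrm{Gr})$. This is the reduced intersection matrix of [1].

The Milnor lattice depends only on the degrees of the fields and of $W$ [21]. For E₆ and E₇, (1.1) is thus a Seifert matrix of
$$x^{13}+xy^3\qquad\text{and}\qquad x^{19}+xy^2+yu^2,$$
acting on the **27** and the **56**. Other Seifert matrices of these two chain polynomials are known [22], but without a relation to boundary states. The series SO(2r)/U(r) gives singularities in arbitrarily many variables, with (1.1) acting on a half-spin representation.

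As a check, the **27** decomposes as $17+9+1$ under the principal $sl(2)$. The operator $\sigma$ then has characteristic polynomial $(q^{13}-1)^2(q-1)$. This is the monodromy polynomial of the curve $x^{13}+xy^3=0$.

## 4. Final comments

The Cardy construction misses the branes that break the extended chiral algebra [1]. At level one, Theorem 2 shows that such branes carry no new charges. The rank of $\Gamma_1$ equals the number of Ramond ground states, and its form is unimodular. Any A-brane has an integral index with all Cardy states, so its charge lies in $\Gamma_1$.

Our results concern lattices and periods, not categories of branes. The basis vectors in (1.1) are integer combinations of Cardy states, and we do not claim that each one is a single Cardy state. Cosets with non-simply-laced $G$ are not covered.

## Appendix A. Proof of Proposition A

Let $\mathcal V=\bigoplus_\mu R_G\,v_\mu$. The ring $R_H$ is a polynomial ring over $\mathbb Z[e^{\pm\varpi}]$. It is thus a unique factorization domain, with units $\pm e^{j\varpi}$. It is free over $R_G$ [17].

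The pairing $\operatorname{Ind}(ff')$ is perfect over $R_G$. Indeed, after the faithfully flat extension $R_G\subset\mathbb Z[P]$ it becomes the Euler pairing on the torus-equivariant K-theory of $G/H$. There the Schubert varieties and the opposite Schubert varieties give bases that pair unitriangularly [18].

**The module structure.** By (2.6), $\sigma$ has the distinct eigenvalues $e^{-\mu}$. For $f\in R_H$ and $\mu=w\varpi$, put $f^\mu=wf$, and define
$$\pi_f(y)=\sum_\mu f^\mu\prod_{\nu\ne\mu}\frac{y-e^{-\nu}}{e^{-\mu}-e^{-\nu}}.$$
The coefficients of $\pi_f$ lie in the fraction field of $R_G$. The map $f\mapsto\pi_f(\sigma)$ is an $R_G$-algebra homomorphism that sends $e^{-\varpi}$ to $\sigma$. We claim that $\pi_f(\sigma)$ has entries in $R_G$. Since $R_G$ is factorial, it suffices to exclude three kinds of poles.

1. There is no pole at a rational prime, since no denominator is divisible by one.
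2. Near a regular semisimple class, $\sigma$ is holomorphically conjugate in $G$ to $M^{-1}$. So $\pi_f(\sigma)$ is conjugate to $\operatorname{diag}f^\mu(M)$, and is holomorphic.
3. On a component of the divisor $e^\alpha=1$, the difference $e^{-\mu}-e^{-\nu}$ vanishes only if $\mu-\nu$ is a multiple of $\alpha$. As $\Xi$ is minuscule, this forces $\mu-\nu=\pm\alpha$. The coefficients of $\pi_f$ therefore have at most simple poles there. They are invariant under the reflection that fixes the divisor, so they have no pole.

Thus $\mathcal V$ is an $R_H$-module of rank one. It is free over $R_G$, so it is reflexive over the finite normal extension $R_H$. A reflexive module of rank one over a factorial ring is free. Choose a generator $v_0$, and define $f_\mu$ by $v_\mu=f_\mu v_0$.

**The form.** Put $\langle v,v'\rangle=\bar v^TBv'$. By (2.9), the adjoint of $\sigma$ is $\sigma^{-1}$, so the adjoint of any $f\in R_H$ is $\bar f$. Since $\operatorname{Ind}$ is perfect,
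$$\langle fv_0,f'v_0\rangle=\operatorname{Ind}(q\bar ff')$$
for a unique $q\in R_H$. As $B$ is invertible, $q$ is a unit. Comparing the second identity of (2.9) with (2.1) gives $\bar q=q$, so $q=\pm1$.

To fix the sign, evaluate at $\xi=0$. There $Y_\phi=e^{-X/z}$, so $B=1$, and the bar is complex conjugation. Hence $q=\langle v_0,v_0\rangle\ge0$, and $q=1$.

**Homogeneity.** Let $\zeta$ be central in $G$. Since $c$ fixes no vector in $\mathfrak a$, there is an $a\in\exp\mathfrak a$ of finite order with $a^{-1}cac^{-1}=\zeta$. Then $\zeta^{-1}a^{-1}\sigma(M)a$ lies in the cross-section, and its characters show that it equals $\sigma(\zeta M)$.

Consequently the map $v(M)\mapsto a\,v(\zeta M)$ on $\mathcal V\otimes\mathbb C$ is semilinear for the action of $\zeta$ on $R_H\otimes\mathbb C$. It multiplies $v_0$ by a unit, and this unit is a constant because the map has finite order. Each $v_\mu$ is an eigenvector of the map. So each $f_\mu$ is an eigenvector of every $\zeta$, which means that it is homogeneous. ∎

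## Appendix B. The superpotential and its periods

We use one further known fact. As a graded module over the centralizer of $e$, the representation $\Xi$ is isomorphic to $H^*(G/H)$ and is generated by $v_-$ [19]. See also [1, App. C], where this is attributed to Kostant.

**A flat family.** Introduce variables $\tau_1=t,\tau_2,\dots,\tau_r$ of degrees $h-m_j$. We construct a polynomial map $\Phi:\mathbb C^r\to\mathfrak g$ whose derivatives $A_j=\partial_j\Phi$ commute, and whose component of height $l$ has degree $h-l$. The argument adapts that of Hertling and Manin [20].

Start from $\Phi=te+t^2f_\theta/2$, and add one variable at a time by solving
$$\partial_j\Phi=F_j(\partial_1\Phi)$$
as a power series in $\tau_j$. By homogeneity the solution is a polynomial. Since $A_1(0)=e$ is regular, homogeneity also shows that $A_1$ is regular everywhere. So the $F_l(A_1)$ span the kernel of $\operatorname{ad}A_1$, also modulo any power of $\tau_j$.

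Suppose that $[A_1,A_i]\equiv0\bmod\tau_j^N$ for $i<j$; this holds for $N=1$. Then also $[A_j,A_i]\equiv0\bmod\tau_j^N$. Since $[A_1,A_j]=0$, the identity
$$\partial_j[A_1,A_i]=\partial_1[A_j,A_i]+\partial_i[A_1,A_j]$$
improves the congruence to order $N+1$. Hence all the $A_i$ commute. On the $t$-axis we have $A_j=F_j(X_t)$.

**The invariants of $A_1$.** For degree reasons, $F_j(X_t)=b_j+tb_j'$ with $b_j,b_j'$ of heights $m_j$ and $m_j-g$. The graded map $\tau\mapsto(C_l(A_1))_l$ has Jacobian matrix $(b_l,b_j')$ at the origin. This vanishes unless $m_l+m_j=g$. In that case the identity $([\rho,F_l(X)],F_j(X))=0$ gives
$$(b_l,b'_j)=\frac{m_j}{g}\,\big(F_l(X),F_j(X)\big).$$
The invariant form is nondegenerate on $\mathfrak a$, so the Jacobian is invertible. The map is therefore an isomorphism, and it identifies $\mathbb C[\tau]$ with $\mathbb C[\mathfrak t]^{W_G}$.

**The spectral variety.** Let $\mathcal A$ be the $\mathbb C[\tau]$-algebra generated by the $A_j$ acting on $\Xi$. By the graded Nakayama lemma, $\Xi[\tau]=\mathcal Av_-\cong\mathcal A$.

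Write $A_j=\sum_l a_{jl}(\tau)F_l(A_1)$, and define functions of $x\in\mathfrak t$ by
$$y_j(x)=\sum_l a_{jl}(\tau(x))\,(\varpi,F_l(x)).$$
For regular $x$, the joint eigenvalues of the $A_j$ are the $y_j(wx)$. So $A_j\mapsto y_j$ embeds $\mathcal A$ in $\mathbb C[\mathfrak t]^{W_H}$. The two rings have the same Hilbert series, so they are equal. Thus $\mathcal A$ is a polynomial ring, and $\mathcal A/(\tau)=H^*(G/H)$.

The smooth variety $\operatorname{Spec}\mathcal A$ lies in the space with coordinates $(\tau,y)$, and it is Lagrangian. Indeed, if $\Pi$ projects onto a joint eigenline at a generic point, then $\partial_iy_j=\operatorname{tr}(\Pi\,\partial_i\partial_j\Phi)$ is symmetric in $i$ and $j$.

Choose $J$ so that the $y_j$, $j\in J$, are minimal generators of $\mathcal A/(\tau)$. We claim that these $y_j$, together with the $\tau_j$ for $j\notin J$, freely generate $\mathcal A$. Take a tangent vector at the origin on which they all vanish. Its symplectic pairing with the tangent vectors of the fibre $\tau=0$ is zero, which forces $\tau_j=0$ for $j\in J$ as well. It is then tangent to the fibre, and so it is zero by the choice of $J$. The claim follows from the grading.

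Now set $\tau_j=0$ for $j\notin J$. Then $\Xi[\tau]$ is free on $v_-$ over the polynomial ring generated by the $A_j$, $j\in J$.

**The potential.** The operators $D_j=A_j-z\partial_j$, $j\in J$, commute. By Nakayama's lemma and the absence of $z$-torsion, $\Xi[\tau,z]$ is free on $v_-$ over $\mathbb C[D,z]$. Identify it with $\mathbb C[x,z]$, with $D_j$ acting as $x_j$, and let $p_v$ be the polynomial corresponding to $v\in\Xi$.

Write $\tau_jv_-=w_j(D)v_-$. The polynomial $w_j$ has degree $h-m_j<h$, so it does not contain $z$. Since $[\tau_j,D_i]=z\delta_{ij}$, the variable $\tau_j$ acts as $z\,\partial/\partial x_j+w_j$. The $\tau_j$ commute, so $w_j=\partial W/\partial x_j$ for a quasi-homogeneous polynomial $W$ of degree $h$. Setting $z=0$ gives (i), and shows that $W$ has Jacobian ring $H^*(G/H)$.

This determines $W$ up to a graded change of variables, by the Mather–Yau argument [23]. Given a second such potential $W'$, change variables so that the two Jacobian ideals agree. Then $W-W'$ lies in the common Jacobian ideal of all but finitely many members of their pencil, and Mather's lemma shows that they are equivalent. So $W$ is the superpotential of [3].

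**The periods.** Integration by parts shows that
$$I:\ p\mapsto z^{-n/2}\int_\gamma p\;e^{(W-\sum\tau_jx_j)/z}\,dx$$
is $\mathbb C[\tau]$-linear. For $v\in\Xi$ we have $A_jv=D_jv$, and hence $I(A_jv)=-z\partial_jI(v)$. Since $X_t$ is self-adjoint, this is the first equation in (ii).

The top degree of the Jacobian ring is $d=\sum_{j\in J}(h-2m_j)$. If $v$ has $\mathfrak t$-weight $\mu$, then $I(v)$ therefore has degree
$$(\mu,\rho)+\frac d2+\sum_{j\in J}m_j-\frac{nh}2=(\mu,\rho).$$
Since $\rho^*=-\rho$, this is the second equation. ∎
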